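# The Gentzen-style fundamental theorem for all strictly positive types, and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu's Gentzen-style translation of System T is parametrized by a nucleus and verified by a fundamental theorem of logical relations. Xu extended the theorem to sums and finite lists under stronger hypotheses, and left the extension to strictly positive inductive and coinductive types open. We give this extension, with arbitrary nesting and branching, under the original hypotheses for System T. We also prove a converse at every finite type. A set-theoretic functional satisfies the conclusion of the fundamental theorem for every nucleus if and only if it is definable in the extended calculus from one well-founded, countably branching tree.

## 1. Previous results and new results

### 1.1. What was known

*Finite types* are built from the type $\iota$ of natural numbers by $\to$ and $\times$. We write $[\![-]\!]$ for the interpretation in sets, with full function spaces. We often identify a closed term with its value.

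A *nucleus* $J=(A,\eta,\kappa)$ consists of a type $A$ and closed terms
$$\eta:\iota\to A,\qquad \kappa:(\iota\to A)\to A\to A .$$
No equations are imposed. A relation $R\subseteq\mathbb N\times[\![A]\!]$ is *compatible* if, for all $n,a,f,g$,
$$n\mathrel R\eta\,n,\qquad\quad n\mathrel R a\ \wedge\ \forall m\,\big(f(m)\mathrel R g(m)\big)\ \Longrightarrow\ f(n)\mathrel R\kappa\,g\,a. \tag{$\dagger$}$$

For a finite type $\rho$, let $\rho^J$ be the result of replacing $\iota$ by $A$. Extend $R$ to $R_\rho\subseteq[\![\rho]\!]\times[\![\rho^J]\!]$ as usual: pairs are related componentwise, and functions are related if they send related arguments to related results.

Xu translates each term $t:\rho$ of System $\mathsf T$ to a term $t^J:\rho^J$. His fundamental theorem [19], [20, §3] says that $[\![t]\!]\mathrel{R_\rho}[\![t^J]\!]$ for every closed $t$ and every compatible $R$, and likewise for open terms under related assignments.

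The strongest previous extension covers sums and finite lists [20, §5]. It requires a *generalized* nucleus, which assigns a type $J\sigma$ to every type $\sigma$, and compatibility conditions at all data types. The extension to strictly positive inductive and coinductive types is the first open problem in [20, §7]. Sums and finite lists can be coded in $\mathsf T$. Infinitely branching inductive types, in contrast, yield new definable functions already at type $\iota\to\iota$ [8].

The construction for lists does not carry over. If $J$ is placed outside a data type, an infinitely branching constructor has to combine infinitely many computations. Nor can $J$ in general be placed inside a fixed point, since it need not be strictly positive, or even functorial.

Other translations of inductive types are known. Uustalu [17] gives a call-by-name translation of inductive and coinductive types into a calculus with a monad. Baillon, Mahboubi and Pédrot [2] use a dialogue translation to prove continuity in a dependent type theory. Neither gives Xu's theorem for an arbitrary nucleus.

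To our knowledge, no converse to Xu's theorem was known. There are two groups of nearby results.

- Monadic parametricity characterizes well-founded strategy trees for **second-order** functionals [7, 3].
- Plotkin [13] characterized pure $\lambda$-definability over an infinite ground set by ordinary logical relations at type levels at most two. The characterizations at all types in [13, 10, 15] use Kripke relations or adjoin indeterminates to the model. Xu's theorem concerns only ordinary binary relations in the full model.

### 1.2. What is new

Let $\mathsf T^{\mu\nu}$ be System $\mathsf T$ with sums and all strictly positive inductive and coinductive types (Section 2). From now on, a nucleus may use any types and terms of $\mathsf T^{\mu\nu}$.

**Theorem A (fundamental theorem).** Every nucleus $J$ determines a compositional translation of $\mathsf T^{\mu\nu}$ into itself, sending $\Gamma\vdash t:\rho$ to $\Gamma^J\vdash t^J:\rho^J$. Every compatible $R$ extends to relations $R_\rho$ at all types such that
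$$[\![t]\!]_\gamma\mathrel{R_\rho}[\![t^J]\!]_\delta$$
whenever the assignments $\gamma$ and $\delta$ are pointwise related. On terms of $\mathsf T$ the translation is Xu's. At finite types, $\rho^J$ and $R_\rho$ are those of §1.1.

The only hypothesis is $(\dagger)$. No generalized nucleus is needed.

To state the converse, we use four notions.

- A functional $\Phi\in[\![\rho]\!]$ of finite type is *$J$-translatable* if some $\Psi\in[\![\rho^J]\!]$ satisfies $\Phi\mathrel{R_\rho}\Psi$ for all compatible $R$. As in the fundamental theorem, $\Psi$ does not depend on $R$. We do not require it to be definable.
- A set $P\subseteq\mathbb N^I$ is *case-closed* if it contains the constant families and, whenever $u,u_0,u_1,\ldots\in P$, contains $i\mapsto u_{u(i)}(i)$. Let $P_\sigma\subseteq[\![\sigma]\!]^I$ be the $I$-ary logical relation it generates. We call $\Phi$ *$P$-invariant* if the constant family with value $\Phi$ lies in $P_\rho$.
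- *Infinitary terms* of finite type, in the style of Tait [16] (see also [18]), are generated inductively by variables, abstraction, application, pairing, projections, numerals, and $\mathsf{sel}(e;e_0,e_1,\ldots)$. In the last construct all terms have type $\iota$. Its value is that of $e_n$, where $n$ is the value of $e$.
- $\mathsf{Tree}=\mu X.\ \iota+\iota\times(\iota\to X)$ is the type of well-founded, countably branching trees with numerical labels. Its constructors are $\mathsf{leaf}\,n$ and $\mathsf{node}\,n\,\varphi$.

**Theorem B (converse).** For every finite type $\rho$ and every $\Phi\in[\![\rho]\!]$, the following are equivalent.

- **(a)** $\Phi$ is $J$-translatable for every nucleus $J$.
- **(b)** $\Phi$ is $J$-translatable for every nucleus $J$ of System $\mathsf T$.
- **(c)** $\Phi$ is $P$-invariant for every set $I$ and every case-closed $P\subseteq\mathbb N^I$.
- **(d)** $\Phi$ is the value of a closed infinitary term.
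- **(e)** $\Phi=[\![t]\!](d)$ for a closed term $t:\mathsf{Tree}\to\rho$ of $\mathsf T^{\mu\nu}$ and some $d\in[\![\mathsf{Tree}]\!]$.

In (b), one nucleus depending only on $\rho$ suffices. In (e), one term depending only on $\rho$ suffices.

Thus Theorem A is optimal at finite types, up to tree parameters. No extension of $\mathsf T$ that defines any further functional can satisfy Xu's theorem for all nuclei. Parameters cannot be avoided, since every $f:\mathbb N\to\mathbb N$ is translated by $\kappa(\eta\circ f)$.

Section 5 derives definable majorants, dialogue trees, moduli of continuity and bar recursors for $\mathsf T^{\mu\nu}$. It also extends Xu's sequential continuity theorem from type 3 to all finite types.

### 1.3. Methods and scope

Adding query nodes to data types is an idea from effectful forcing and its type-theoretic versions [4, 12, 2]. The new step in Theorem A is to use *the elements of the nucleus as the queries*. The nucleus then occurs only as a closed type, so positivity is automatic. Lifting relations by least and greatest fixed points follows Hermida and Jacobs [6].

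For Theorem B, we use relations indexed by environments, as in [10]. A counting argument removes the Kripke structure. An algebra of partial functions then reduces infinite arity to arity two.

We work in ZFC, whereas Xu's proofs are constructive and formalized. On sums and lists our translation differs from his: it needs weaker hypotheses, but uses an infinitely branching type.

## 2. The calculus

Type expressions are generated by
$$F,G::=X\mid\iota\mid1\mid F\times G\mid F+G\mid\sigma\to F\mid\mu X.F\mid\nu X.F,$$
where $\sigma$ has no free type variables. A *type* is a closed expression. We write $F[\rho]$ for $F[\rho/X]$.

Terms are simply typed $\lambda$-terms with the usual constants for $1$, products and sums, and with
$$0:\iota,\qquad\mathsf{Suc}:\iota\to\iota,\qquad \mathsf{Rec}_\rho:\rho\to(\iota\to\rho\to\rho)\to\iota\to\rho .$$
The eliminator for sums is $\mathsf{case}_\rho:(\sigma\to\rho)\to(\tau\to\rho)\to\sigma+\tau\to\rho$.

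Each type $M=\mu X.F$ or $M=\nu X.F$ has constants
$$\mathsf{in}:F[M]\to M,\qquad\mathsf{out}:M\to F[M].$$
For every type $\rho$ there are also constants
$$\mathsf{fold}_\rho:(F[\rho]\to\rho)\to(\mu X.F)\to\rho,\qquad
\mathsf{unfold}_\rho:(\rho\to F[\rho])\to\rho\to\nu X.F .$$

An expression with $n$ free variables denotes a functor $\mathbf{Set}^n\to\mathbf{Set}$. The binders $\mu$ and $\nu$ denote parametrized initial algebras and final coalgebras. These exist for all strictly positive expressions [1]. As usual, we identify $[\![F[\rho]]\!]$ with $[\![F]\!]([\![\rho]\!])$.

The maps $\mathsf{in}$ and $\mathsf{out}$ are mutually inverse. The maps $p=\mathsf{fold}\,s$ and $q=\mathsf{unfold}\,c$ are the unique solutions of
$$p=s\circ[\![F]\!]p\circ\mathsf{out},\qquad \mathsf{out}\circ q=[\![F]\!]q\circ c. \tag{1}$$
On maps $\vec h$ between parameters, fixed-point expressions act by
$$[\![\mu X.F]\!]\vec h=\mathsf{fold}\big(\mathsf{in}\circ[\![F]\!](\vec h,\mathrm{id})\big),\qquad
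[\![\nu X.F]\!]\vec h=\mathsf{unfold}\big([\![F]\!](\vec h,\mathrm{id})\circ\mathsf{out}\big). \tag{2}$$

## 3. Proof of Theorem A

Fix a nucleus $J=(A,\eta,\kappa)$.

### 3.1. The translation

For a type expression $F$ and a fresh variable $Y$, put
$$\mathsf QF=\mu Y.\ F+A\times(\iota\to Y).$$
Write $\mathsf{ret}\,y$ and $\mathsf{ask}(a,g)$ for the two constructors. Informally, $\mathsf{ask}(a,g)$ means "continue with $g(n)$, where $a$ represents $n$." The corresponding functor on sets, also written $\mathsf Q$, acts by
$$\mathsf Qk(\mathsf{ret}\,y)=\mathsf{ret}(ky),\qquad \mathsf Qk(\mathsf{ask}(a,g))=\mathsf{ask}(a,\mathsf Qk\circ g).$$

Translate type expressions by
$$X^J=X,\quad \iota^J=A,\quad 1^J=1,\quad (F\times G)^J=F^J\times G^J,\quad(\sigma\to F)^J=\sigma^J\to F^J,$$
$$(F+G)^J=\mathsf Q(F^J+G^J),\qquad(\mu X.F)^J=\mu X.\mathsf QF^J,\qquad(\nu X.F)^J=\nu X.\mathsf QF^J .$$
Since $A$ is closed, these are legal expressions. Translation commutes with substitution.

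For each type $\rho$, define $\mathsf{KE}_\rho:(\iota\to\rho^J)\to A\to\rho^J$ by
$$\begin{aligned}
\mathsf{KE}_\iota\,g\,a&=\kappa\,g\,a,\\
\mathsf{KE}_1\,g\,a&=*,\\
\mathsf{KE}_{\sigma\times\tau}\,g\,a&=\big(\mathsf{KE}_\sigma(\mathsf{pr}_1\circ g)\,a,\ \mathsf{KE}_\tau(\mathsf{pr}_2\circ g)\,a\big),\\
\mathsf{KE}_{\sigma\to\tau}\,g\,a&=\lambda y.\ \mathsf{KE}_\tau(\lambda m.\,g\,m\,y)\,a,\\
\mathsf{KE}_{\sigma+\tau}\,g\,a&=\mathsf{ask}(a,g),\\
\mathsf{KE}_M\,g\,a&=\mathsf{in}(\mathsf{ask}(a,\mathsf{out}\circ g)),
\end{aligned}$$
where $M$ is a fixed-point type of either kind. Sums and fixed points are base cases of this recursion.

For every type $\beta$, a fold over $\mathsf Q\beta$ defines a term $\mathsf{ext}_\rho:(\beta\to\rho^J)\to\mathsf Q\beta\to\rho^J$ with
$$\mathsf{ext}_\rho\,k\,(\mathsf{ret}\,y)=k\,y,\qquad
\mathsf{ext}_\rho\,k\,(\mathsf{ask}(a,g))=\mathsf{KE}_\rho\big((\mathsf{ext}_\rho\,k)\circ g\big)\,a .$$

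The term translation preserves variables, abstraction, application, and the constants for $1$ and products, at the translated types. The other constants are translated as follows.

| Constant | Translation |
|---|---|
| $0$ | $\eta\,0$ |
| $\mathsf{Suc}$ | $\kappa(\eta\circ\mathsf{Suc})$ |
| $\mathsf{Rec}_\rho$ | $\lambda x\,f.\ \mathsf{KE}_\rho(\mathsf{Rec}\,x\,(f\circ\eta))$ |
| $\mathsf{inl}$, $\mathsf{inr}$ | $\mathsf{ret}\circ\mathsf{inl}$, $\ \mathsf{ret}\circ\mathsf{inr}$ |
| $\mathsf{case}_\rho$ | $\lambda f\,g.\ \mathsf{ext}_\rho(\mathsf{case}\,f\,g)$ |
| $\mathsf{in}:F[M]\to M$ | $\mathsf{in}\circ\mathsf{ret}$ |
| $\mathsf{out}:M\to F[M]$ | $(\mathsf{ext}_{F[M]}\,\mathrm{id})\circ\mathsf{out}$ |
| $\mathsf{fold}_\rho$ | $\lambda s.\ \mathsf{fold}(\mathsf{ext}_\rho\,s)$ |
| $\mathsf{unfold}_\rho$ | $\lambda c.\ \mathsf{unfold}(\mathsf{ret}\circ c)$ |

The last four rows are well typed because $(\mathsf QF^J)[\rho^J]=\mathsf Q\big((F[\rho])^J\big)$. The first three rows, and $\mathsf{KE}$ at finite types, are Xu's.

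### 3.2. The relations

Fix a compatible $R$. For binary relations $S$ and $S'$, write
$$(h,k):S\to S'$$
if $x\mathrel S y$ implies $hx\mathrel{S'}ky$.

Given $S\subseteq C\times D$, let $\Diamond S\subseteq C\times\mathsf QD$ be the least relation closed under the rules
$$\frac{x\mathrel S y}{x\mathrel{\Diamond S}\mathsf{ret}\,y}\qquad\qquad
\frac{n\mathrel R a\qquad \forall m\ \ f(m)\mathrel{\Diamond S}g(m)}{f(n)\mathrel{\Diamond S}\mathsf{ask}(a,g)} .$$
We call these the *return rule* and the *query rule*. Induction on the rules gives
$$(h,k):S\to S'\quad\Longrightarrow\quad(h,\mathsf Qk):\Diamond S\to\Diamond S'. \tag{3}$$
In the query case, apply the query rule to $h\circ f$ and $\mathsf Qk\circ g$.

Let $F$ be a type expression, with relations $S_j\subseteq C_j\times D_j$ assigned to its free variables $X_j$. We define
$$R_F(\vec S)\subseteq[\![F]\!]\vec C\times[\![F^J]\!]\vec D$$
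by recursion on $F$.

- $R_{X_j}(\vec S)=S_j$ and $R_\iota(\vec S)=R$. At $1$, take the full relation.
- Products and function types have the usual clauses.
- $R_{F+G}(\vec S)=\Diamond\big(R_F(\vec S)+R_G(\vec S)\big)$. Here a sum of relations relates elements with the same tag and related contents.
- For $M=\mu X.F$ or $M=\nu X.F$, put $H(\vec S,L)=\Diamond R_F(\vec S,L)$. On relations $L$ between $[\![M]\!]\vec C$ and $[\![M^J]\!]\vec D$, define
$$\mathcal O(L)=\{(x,y):\ \mathsf{out}\,x\mathrel{H(\vec S,L)}\mathsf{out}\,y\}.$$
Then $R_M(\vec S)$ is the least fixed point of $\mathcal O$ for $\mu$, and the greatest for $\nu$.

Every clause is monotone in $\vec S$, because domains of function types are closed. So the fixed points exist by the Knaster–Tarski theorem.

Induction on $F$ gives $R_{F[\rho]}(\vec S)=R_F(\vec S,R_\rho)$. In particular, for a closed fixed-point type $M$,
$$x\mathrel{R_M}y\iff\mathsf{out}\,x\mathrel{\Diamond R_{F[M]}}\mathsf{out}\,y. \tag{4}$$

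**Lemma 1.**

1. If $(h_j,k_j):S_j\to S'_j$ for all $j$, then $([\![F]\!]\vec h,[\![F^J]\!]\vec k):R_F(\vec S)\to R_F(\vec S')$.
2. For $M=\mu X.F$, if $(s,s'):H(\vec S,L)\to L$, then $(\mathsf{fold}\,s,\mathsf{fold}\,s'):R_M(\vec S)\to L$.
3. For $M=\nu X.F$, if $(c,c'):L\to H(\vec S,L)$, then $(\mathsf{unfold}\,c,\mathsf{unfold}\,c'):L\to R_M(\vec S)$.

*Proof.* We use induction on type expressions. Part 1 is immediate for variables, $\iota$ and $1$. It follows componentwise for products, pointwise for function types, and by (3) for sums.

Suppose part 1 holds for the body $F$ of $M$. By (3), the functors $[\![F]\!]$ and $[\![\mathsf QF^J]\!]$ then have the same preservation property with respect to $H$. We prove parts 2 and 3, and then part 1 for $M$.

For part 2, put $p=\mathsf{fold}\,s$, $p'=\mathsf{fold}\,s'$, and $L_0=\{(x,y):px\mathrel Lp'y\}$. Thus $(p,p'):L_0\to L$. If $(x,y)\in\mathcal O(L_0)$, the preservation property gives
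$$[\![F]\!](\mathrm{id},p)(\mathsf{out}\,x)\ \mathrel{H(\vec S,L)}\ [\![\mathsf QF^J]\!](\mathrm{id},p')(\mathsf{out}\,y).$$
Applying $(s,s')$ and using (1) gives $px\mathrel Lp'y$. Hence $\mathcal O(L_0)\subseteq L_0$, so $R_M(\vec S)\subseteq L_0$.

For part 3, put $q=\mathsf{unfold}\,c$, $q'=\mathsf{unfold}\,c'$, and $L_1=\{(qx,q'y):x\mathrel Ly\}$. Thus $(q,q'):L\to L_1$. If $x\mathrel Ly$, then $cx\mathrel{H(\vec S,L)}c'y$. The preservation property and (1) give
$$\mathsf{out}(qx)\mathrel{H(\vec S,L_1)}\mathsf{out}(q'y).$$
Hence $L_1\subseteq\mathcal O(L_1)$, so $L_1\subseteq R_M(\vec S)$.

It remains to prove part 1 for $M$. If $M$ is inductive, take $L=R_M(\vec S')$. The algebra maps in (2), for $M$ and $M^J$, form a composite
$$H(\vec S,L)\to H(\vec S',L)\to L,$$
so part 2 applies. If $M$ is coinductive, take $L=R_M(\vec S)$. The coalgebra maps in (2) form a composite
$$L\to H(\vec S,L)\to H(\vec S',L),$$
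so part 3 applies with parameters $\vec S'$. ∎

**Lemma 2.** Let $\rho$ be any type.

1. If $n\mathrel Ra$ and $f(m)\mathrel{R_\rho}g(m)$ for all $m$, then $f(n)\mathrel{R_\rho}\mathsf{KE}_\rho\,g\,a$.
2. If $(h,k):S\to R_\rho$, then $(h,\mathsf{ext}_\rho\,k):\Diamond S\to R_\rho$.

*Proof.* Part 1 is by induction on $\rho$. At $\iota$ it is $(\dagger)$, and at $1$ it is trivial. At products it holds componentwise. At $\sigma\to\tau$, take $x\mathrel{R_\sigma}y$ and apply the induction hypothesis to $m\mapsto f(m)x$ and $m\mapsto g(m)y$. At sums it is the query rule.

At a fixed-point type $M$, (4) gives $\mathsf{out}(f(m))\mathrel{\Diamond R_{F[M]}}\mathsf{out}(g(m))$ for all $m$. The query rule relates $\mathsf{out}(f(n))$ to $\mathsf{ask}(a,\mathsf{out}\circ g)$, which is $\mathsf{out}(\mathsf{KE}_M\,g\,a)$. Apply (4) again.

Part 2 is by induction on the rules for $\Diamond S$. The return case is the hypothesis. In the query case, apply part 1 to $h\circ f$ and $(\mathsf{ext}_\rho\,k)\circ g$. ∎

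### 3.3. Completion of the proof

We use induction on $t$. Variables, abstraction, application, and the constants for $1$ and products follow directly from the definitions. We check the other constants.

*Numbers.* The cases of $0$ and $\mathsf{Suc}$ follow from $(\dagger)$. For $\mathsf{Rec}$, take related base values $x,x'$ and related step functions $f,f'$. Induction on $m$, using $m\mathrel R\eta\,m$, gives
$$\mathsf{Rec}\,x\,f\,m\ \mathrel{R_\rho}\ \mathsf{Rec}\,x'\,(f'\circ\eta)\,m .$$
Now apply Lemma 2(1).

*Sums.* The injections follow from the return rule. If $f,f'$ and $g,g'$ are related, then $(\mathsf{case}\,f\,g,\mathsf{case}\,f'g'):R_\sigma+R_\tau\to R_\rho$. Apply Lemma 2(2).

*Structure maps.* For $\mathsf{in}$, use the return rule and (4). For $\mathsf{out}$, use (4) and Lemma 2(2) with both maps the identity.

*Fold.* Let $(s,s'):R_F(R_\rho)\to R_\rho$. Lemma 2(2) gives $(s,\mathsf{ext}_\rho\,s'):\Diamond R_F(R_\rho)\to R_\rho$. Apply Lemma 1(2).

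*Unfold.* Let $(c,c'):R_\rho\to R_F(R_\rho)$. The return rule gives $(c,\mathsf{ret}\circ c'):R_\rho\to\Diamond R_F(R_\rho)$. Apply Lemma 1(3).

This proves Theorem A. ∎

## 4. Proof of Theorem B

In this section $\sigma,\tau,\rho,\theta,\zeta$ range over finite types. For $P\subseteq\mathbb N^I$, the logical relation is given by $P_\iota=P$, componentwise at products, and
$$f\in P_{\sigma\to\tau}\iff\big(i\mapsto f(i)(x(i))\big)\in P_\tau\ \text{ for every }x\in P_\sigma .$$

Fix $\rho$, and let $\Theta$ be the finite set of its subexpressions. A *$\Theta$-term* is an infinitary term all of whose subterms have types in $\Theta$. Every $\sigma\in\Theta$ has a closed finite $\Theta$-term $0_\sigma$, built from the numeral $0$ by abstraction and pairing. Every infinitary term has countably many nodes, and hence countably many variables.

### 4.1. One ordinary relation detects definability

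Choose $\theta$ so that $\mathfrak m=|[\![\theta]\!]|$ is at least $\aleph_2$, and at least $|[\![\sigma]\!]|$ for each $\sigma\in\Theta$. For each $\sigma\in\Theta$, take a set $V_\sigma$ of $\mathfrak m$ variables of type $\sigma$. We form $\Theta$-terms from these variables.

Let $\Xi$ be the set of environments $\xi$ in which, for each $\sigma\in\Theta$, every element of $[\![\sigma]\!]$ is the value of infinitely many variables in $V_\sigma$. Then:

- $\Xi$ is closed under changing finitely many values;
- every assignment to countably many variables extends to a member of $\Xi$;
- $2\le|\Xi|\le\mathfrak m^{\mathfrak m}=|[\![\theta\to\iota]\!]|$.

Let $\mathcal D_\sigma\subseteq[\![\sigma]\!]^\Xi$ consist of the families $\xi\mapsto[\![e]\!]_\xi$, where $e:\sigma$ is a $\Theta$-term. Put $P^*=\mathcal D_\iota$. The numerals and $\mathsf{sel}$ show that $P^*$ is case-closed.

**Lemma 3.** We have $P^*_\sigma=\mathcal D_\sigma$ for all $\sigma\in\Theta$. Consequently, every $P^*$-invariant $\Phi\in[\![\rho]\!]$ is the value of a closed $\Theta$-term.

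*Proof.* We use induction on the type. The ground case is the definition, and the product case follows by pairing and projection. At $\sigma\to\tau$, application of terms and the induction hypotheses give $\mathcal D_{\sigma\to\tau}\subseteq P^*_{\sigma\to\tau}$.

Conversely, let $f\in P^*_{\sigma\to\tau}$. For each $v\in V_\sigma$, the family $\xi\mapsto\xi(v)$ lies in $\mathcal D_\sigma=P^*_\sigma$. We can therefore choose a $\Theta$-term $e_v:\tau$ with
$$f(\xi)(\xi(v))=[\![e_v]\!]_\xi\qquad\text{for all }\xi\in\Xi .$$
In particular, for $\xi\in\Xi$,
$$\xi(v)=\xi(w)\quad\Longrightarrow\quad[\![e_v]\!]_\xi=[\![e_w]\!]_\xi . \tag{5}$$

Let $C_v$ be the countable set consisting of $v$ and the free variables of $e_v$. Define $g_v\in\mathcal D_{\sigma\to\tau}$ by $g_v(\xi)=[\![\lambda v.e_v]\!]_\xi$. We will show that $f$ is one of the $g_v$, using two observations.

**(i)** *If $w\notin C_v$, then $f(\xi)(\xi(v))=g_w(\xi)(\xi(v))$ for all $\xi\in\Xi$.* Put $\xi'=\xi[w\mapsto\xi(v)]$. By (5),
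$$f(\xi)(\xi(v))=[\![e_v]\!]_\xi=[\![e_v]\!]_{\xi'}=[\![e_w]\!]_{\xi'}=g_w(\xi)(\xi(v)).$$

**(ii)** *If $w\notin C_v$ and $v\notin C_w$, then $g_v=g_w$.* Given $\xi$ and $y$, put $\xi'=\xi[v\mapsto y,w\mapsto y]$. By (5),
$$g_v(\xi)(y)=[\![e_v]\!]_{\xi'}=[\![e_w]\!]_{\xi'}=g_w(\xi)(y).$$

Choose $V_0\subseteq V_\sigma$ of size $\aleph_1$, and put
$$W=V_\sigma\setminus\bigcup_{v\in V_0}C_v .$$
Since $|V_\sigma|\ge\aleph_2$, the set $W$ is uncountable. For $w,w'\in W$, choose $v\in V_0\setminus(C_w\cup C_{w'})$. By (ii), $g_w=g_v=g_{w'}$. So all $g_w$ with $w\in W$ equal a single $g\in\mathcal D_{\sigma\to\tau}$.

Now take $\xi\in\Xi$ and $y\in[\![\sigma]\!]$. Choose $v\in V_\sigma$ with $\xi(v)=y$, and then $w\in W\setminus C_v$. By (i), $f(\xi)(y)=g(\xi)(y)$. Hence $f=g$, which completes the induction.

Finally, if $\Phi$ is $P^*$-invariant, some $\Theta$-term $e$ has value $\Phi$ at every $\xi\in\Xi$. One such $\xi$ assigns $0_\sigma$ to each free variable $v:\sigma$ of $e$. Substituting the terms $0_\sigma$ gives a closed $\Theta$-term with value $\Phi$. ∎

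### 4.2. Binary relations simulate infinite arity

**Lemma 4.** For each finite type $\zeta$, there is a nucleus $U_\zeta$ of System $\mathsf T$ with the following property. If $2\le|I|\le|[\![\zeta]\!]|$ and $P\subseteq\mathbb N^I$ is case-closed, then every $U_\zeta$-translatable functional is $P$-invariant.

*Proof.* **The nucleus.** Let $K=\zeta\to\iota$ and $A=\iota\to K$. Regard elements of $A$ as sequences, and write $\bar n:K$ for the constant function with value $n$. Using a primitive recursive pairing bijection $\langle-,-\rangle$, define
$$\eta\,n=(\bar0,\bar n,\bar n,\ldots),\qquad\kappa\,g\,a=(\bar1,c_0,c_1,\ldots),$$
where $c_{\langle0,j\rangle}=a(j)$ and $c_{\langle m+1,j\rangle}=g(m)(j)$. This defines a nucleus $J=U_\zeta$ of $\mathsf T$.

For $k\in[\![K]\!]$, put $\ell(k)=(\bar2,k,k,\ldots)$. The maps $\eta$, $(g,a)\mapsto\kappa\,g\,a$ and $\ell$ are injective and have disjoint images. Let $A_0\subseteq[\![A]\!]$ be the least set that contains all $\eta\,n$ and $\ell(k)$ and is closed under $\kappa$. It is freely generated, so we may define functions on it by structural recursion.

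**The relations.** Let $B$ consist of the members of $P$ together with all partial functions $I\rightharpoonup\mathbb N$ that are not total. Let $\eta_B(n)$ be the total constant function with value $n$. For $u\in B$ and $g:\mathbb N\to B$, define
$$\kappa_B(g,u)(i)=g(u(i))(i)\qquad\text{on the domain}\qquad\operatorname{dom}u\cap\bigcap_m\operatorname{dom}g(m).$$
If this function is total, then $u$ and all $g(m)$ are total. They then lie in $P$, and so does the result. Thus $B$ is closed under $\kappa_B$.

Since $|B|\le\aleph_0^{|I|}\le|[\![K]\!]|$, we can map the generators $\ell(k)$ onto $B$. This map extends to a surjection $\pi:A_0\to B$ with
$$\pi(\eta\,n)=\eta_B(n),\qquad\pi(\kappa\,g\,a)=\kappa_B(\pi\circ g,\pi(a)).$$
For $i\in I$, define
$$n\mathrel{R^i}a\iff a\in A_0,\quad i\in\operatorname{dom}\pi(a),\quad\text{and}\quad\pi(a)(i)=n .$$

Each $R^i$ is compatible. The first condition of $(\dagger)$ is immediate. Under the premises of the second, $a$ and all $g(m)$ lie in $A_0$, and their images under $\pi$ are defined at $i$. Hence $\pi(\kappa\,g\,a)(i)=\pi(g(n))(i)=f(n)$.

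**Tracking.** Let $E\subseteq I$. Say that $b\in[\![\sigma^J]\!]$ *tracks* $x:E\to[\![\sigma]\!]$ if $x(i)\mathrel{R^i_\sigma}b$ for all $i\in E$. We prove two statements by simultaneous induction on $\sigma$.

- **(T1)** If $y\mathrel{R^i_\sigma}b$ and $y'\mathrel{R^i_\sigma}b$, then $y=y'$.
- **(T2)** A family $x:E\to[\![\sigma]\!]$ has a tracker if and only if $E\ne I$ or $x\in P_\sigma$.

At $\iota$, both follow from the definitions of $B$ and $R^i$ and the surjectivity of $\pi$. At products, both hold componentwise.

Consider $\sigma\to\tau$. For (T1), suppose $f$ and $f'$ are both $R^i$-related to $b$, and let $y\in[\![\sigma]\!]$. Since $\{i\}\ne I$, (T2) at $\sigma$ gives an $a$ with $y\mathrel{R^i_\sigma}a$. Both $fy$ and $f'y$ are related to $ba$, so they are equal by (T1) at $\tau$.

For the forward direction of (T2), suppose $b$ tracks a family $f$ with domain $I$. Any $x\in P_\sigma$ has a tracker $a$. Then $ba$ tracks $i\mapsto f(i)(x(i))$, so this family lies in $P_\tau$. Hence $f\in P_{\sigma\to\tau}$.

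For the reverse direction, let $f$ have domain $E$, and suppose $E\ne I$ or $f\in P_{\sigma\to\tau}$. For each $a\in[\![\sigma^J]\!]$, put
$$E_a=\{i\in E:\ y\mathrel{R^i_\sigma}a\text{ for some }y\}.$$
By (T1), this $y$ is unique; call it $x_a(i)$. Define $z_a:E_a\to[\![\tau]\!]$ by $z_a(i)=f(i)(x_a(i))$.

If $E_a\ne I$, then $z_a$ has a tracker by (T2) at $\tau$. If $E_a=I$, then $E=I$, so $f\in P_{\sigma\to\tau}$. Also $x_a\in P_\sigma$, because $a$ tracks it. Thus $z_a\in P_\tau$, and again $z_a$ has a tracker.

Choose a tracker $b(a)$ of $z_a$ for every $a$. If $i\in E$ and $y\mathrel{R^i_\sigma}a$, then $f(i)(y)=z_a(i)\mathrel{R^i_\tau}b(a)$. So $b$ tracks $f$, which completes the induction.

Finally, a witness $\Psi$ to the translatability of $\Phi$ tracks the constant family with value $\Phi$ on $I$. By (T2), $\Phi$ is $P$-invariant. ∎

### 4.3. An evaluator

**Lemma 5.** There is a closed term $\mathsf{Eval}_\rho:\mathsf{Tree}\to\rho$ of $\mathsf T^{\mu\nu}$ whose range contains the value of every closed $\Theta$-term of type $\rho$.

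*Proof.* Given such a term $e$, number its variables injectively by natural numbers. Code each syntax node by a $\mathsf{node}$. Its label codes the formation rule, the types involved, and any numeral or variable number. Its children are the codes of the immediate subterms, in order, padded with $\mathsf{leaf}\,0$.

Let $Z$ be the product of the types in $\Theta$, with projections $p_\sigma:Z\to\sigma$. Let $j_\sigma:\sigma\to Z$ fill the other coordinates with zero terms, so that $p_\sigma\circ j_\sigma=\mathrm{id}$.

Define $\mathsf{ev}:\mathsf{Tree}\to(\iota\to Z)\to Z$ by a fold. At a node with recursive results $r_0,r_1,\ldots$, its value at $\gamma:\iota\to Z$ is given by the table.

| Label | Value |
|---|---|
| variable number $k$ | $\gamma(k)$ |
| numeral $n$ | $j_\iota n$ |
| application at $\sigma\to\tau$ | $j_\tau\big(p_{\sigma\to\tau}(r_0\gamma)(p_\sigma(r_1\gamma))\big)$ |
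| abstraction of variable $k$ at $\sigma\to\tau$ | $j_{\sigma\to\tau}\big(\lambda y.\,p_\tau(r_0(\gamma[k\mapsto j_\sigma y]))\big)$ |
| pair at $\sigma\times\tau$ | $j_{\sigma\times\tau}\big(p_\sigma(r_0\gamma),p_\tau(r_1\gamma)\big)$ |
| $l$-th projection from $\sigma_1\times\sigma_2$ | $j_{\sigma_l}\big(\mathsf{pr}_l(p_{\sigma_1\times\sigma_2}(r_0\gamma))\big)$ |
| $\mathsf{sel}$ | $r_{1+p_\iota(r_0\gamma)}\,\gamma$ |

On leaves and all other labels, return $j_\iota0$. Since $\Theta$ is finite, this is a finite case distinction, and hence a term of $\mathsf T^{\mu\nu}$.

Let $e':\sigma$ be a subterm of $e$, with code $d'$. Induction on $e'$ gives
$$p_\sigma(\mathsf{ev}\,d'\,\gamma)=[\![e']\!]_\xi,$$
where $\xi$ assigns $p_\tau(\gamma(k))$ to the variable of $e$ with number $k$ and type $\tau$. Each case follows from its row of the table and the identities $p\circ j=\mathrm{id}$. Take $\mathsf{Eval}_\rho\,d=p_\rho(\mathsf{ev}\,d\,(\lambda k.\,j_\iota0))$. ∎

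### 4.4. The equivalences

Let $(*)$ be the statement that $\Phi$ is $P^*$-invariant.

The implications (a)⇒(b) and (c)⇒$(*)$ are immediate. Lemma 4, with $I=\Xi$ and the single nucleus $U_{\theta\to\iota}$, gives (b)⇒$(*)$. Lemma 3 gives $(*)$⇒(d). Together with Lemma 5, it gives $(*)$⇒(e) with $t=\mathsf{Eval}_\rho$. Two implications remain.

**(d)⇒(c).** Let $P\subseteq\mathbb N^I$ be case-closed, and let $e:\sigma$ be an infinitary term. Suppose environments $(\xi_i)_{i\in I}$ satisfy $(\xi_i(v))_i\in P_\tau$ for every free variable $v:\tau$ of $e$. Then $([\![e]\!]_{\xi_i})_i\in P_\sigma$, by induction on $e$. The cases of numerals and $\mathsf{sel}$ are the two closure conditions on $P$. The other cases follow from the definition of the logical relation. Apply this to a closed $e$.

**(e)⇒(a).** Fix $J$. For each $d\in[\![\mathsf{Tree}]\!]$, define $d^\circ\in[\![\mathsf{Tree}^J]\!]$ by
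$$(\mathsf{leaf}\,n)^\circ=\mathsf{leaf}^J(\eta\,n),\qquad
(\mathsf{node}\,n\,\varphi)^\circ=\mathsf{node}^J(\eta\,n)\big(\mathsf{KE}_{\mathsf{Tree}}(m\mapsto\varphi(m)^\circ)\big).$$
This definition does not involve a relation.

Let $R$ be compatible. We show $d\mathrel{R_{\mathsf{Tree}}}d^\circ$ by induction on $d$. Theorem A relates the closed terms $\mathsf{leaf}$ and $\mathsf{node}$ to their translations, and $n\mathrel R\eta\,n$. At a node, the induction hypothesis and Lemma 2(1) relate $\varphi$ to $\mathsf{KE}_{\mathsf{Tree}}(m\mapsto\varphi(m)^\circ)$, as required.

Theorem A now gives $[\![t]\!](d)\mathrel{R_\rho}[\![t^J]\!](d^\circ)$ for every compatible $R$. This proves Theorem B. ∎

## 5. Applications

For System $\mathsf T$, part 1 below is Howard's theorem [9]. Part 2 corresponds to the dialogue-tree results of [4, 5], and part 3 to Schwichtenberg's closure theorem for sequences of numbers [14, 11]. Xu recovers these results for $\mathsf T$, and proves part 4 for $\mathsf T$ at type 3 [20, §4].

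For part 4, let $I=\mathbb N\cup\{\infty\}$, and let $P^{\mathrm c}\subseteq\mathbb N^I$ consist of the families $u$ with $u(i)=u(\infty)$ for all sufficiently large $i$. Say that $x_i$ *converges* to $x_\infty$ at a finite type $\sigma$ if $(x_i)_{i\in I}\in P^{\mathrm c}_\sigma$. At type 1 this is pointwise convergence. At type 2 it is the continuous convergence used by Xu.

**Corollary C.** Let $t$ be a closed term of $\mathsf T^{\mu\nu}$ of finite type. Its subterms may have arbitrary types.

1. $[\![t]\!]$ has a Howard majorant definable in $\mathsf T^{\mu\nu}$.
2. If $t:(\iota\to\iota)\to\iota$, then $Y=[\![t]\!]$ is computed by a definable dialogue tree. It has a definable modulus of pointwise continuity, and a definable modulus of uniform continuity on the sets $\{\alpha:\forall i\ \alpha(i)\le\delta(i)\}$.
3. For such $Y$ and every result type $\sigma$, there is a closed term $\mathsf{BR}$ of $\mathsf T^{\mu\nu}$ satisfying, for all $G,H,s$,
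$$\mathsf{BR}\,G\,H\,s=\begin{cases}G\,s&\text{if }Y(\hat s)<|s|,\\ H\,s\,(\lambda n.\,\mathsf{BR}\,G\,H\,(s*n))&\text{otherwise.}\end{cases}$$
Here $s$ is a coded finite sequence of numbers, and $\hat s$ is its extension by zeros.
4. If $t:\sigma\to\tau$, then $[\![t]\!]$ preserves convergence.

*Proof.* **Part 1.** Use Xu's nucleus $A=\iota$, $\eta\,n=n$, $\kappa\,g\,n=\max_{m\le n}g(m)$. The relation $\le$ is compatible, and its logical extension is Howard's majorizability relation. By Theorem A, $t^J$ is a majorant.

**Part 2.** Define
$$\mathsf{run}(\mathsf{leaf}\,n)\,\alpha=n,\qquad\mathsf{run}(\mathsf{node}\,i\,\varphi)\,\alpha=\mathsf{run}(\varphi(\alpha i))\,\alpha .$$
Take $A=\mathsf{Tree}$ and $\eta=\mathsf{leaf}$. Let $\kappa\,g\,d$ replace each $\mathsf{leaf}\,n$ in $d$ by $g(n)$. Induction on $d$ gives
$$\mathsf{run}(\kappa\,g\,d)\,\alpha=\mathsf{run}\big(g(\mathsf{run}\,d\,\alpha)\big)\,\alpha .$$
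So the relation $n\mathrel{R^\alpha}d\iff n=\mathsf{run}\,d\,\alpha$ is compatible for every $\alpha$. By $(\dagger)$, it relates $\alpha$ to $\Omega=\kappa(\lambda i.\,\mathsf{node}\,i\,\mathsf{leaf})$. By Theorem A, the closed term $d_t=t^J\Omega$ satisfies $\mathsf{run}\,d_t=Y$.

Define two folds, both zero at leaves, by
$$\begin{aligned}
\mathsf{pm}(\mathsf{node}\,i\,\varphi)\,\alpha&=\max\big(i+1,\ \mathsf{pm}(\varphi(\alpha i))\,\alpha\big),\\
\mathsf{um}(\mathsf{node}\,i\,\varphi)\,\delta&=\max\big(i+1,\ \max_{j\le\delta i}\mathsf{um}(\varphi j)\,\delta\big).
\end{aligned}$$
Inputs that agree below $i+1$ select the same child. By induction on $d$, therefore, $\mathsf{pm}\,d$ and $\mathsf{um}\,d$ are pointwise and uniform moduli for $\mathsf{run}\,d$. Take $d=d_t$.

**Part 3.** We adapt the construction of [11]. Fix $G$ and $H$. Since $Y$ is continuous, all sufficiently long prefixes $s$ of any infinite sequence satisfy $Y(\hat s)<|s|$. The displayed recursion is therefore well founded, and has a set-theoretic solution $b$. We define $b$ uniformly in $G$ and $H$.

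Let $H'\,s\,r$ be $G\,s$ if $Y(\hat s)<|s|$, and $H\,s\,r$ otherwise. Then $b(s)=H's(\lambda n.\,b(s*n))$ for every $s$. Primitive recursion on $\max(0,k+1-|s|)$ defines
$$\mathsf{wait}\,k\,c\,s=\begin{cases}c\,s&\text{if }k<|s|,\\ H'\,s\,(\lambda n.\,\mathsf{wait}\,k\,c\,(s*n))&\text{otherwise.}\end{cases}$$
Induction on the same quantity shows:

**(W)** If $c$ agrees with $b$ on all $s'\supseteq s$ with $|s'|>k$, then $\mathsf{wait}\,k\,c\,s=b(s)$.

Define a fold by
$$\mathsf{br}(\mathsf{leaf}\,n)=\mathsf{wait}\,n\,G,\qquad\mathsf{br}(\mathsf{node}\,i\,\varphi)=\mathsf{wait}\,i\,\big(\lambda s.\,\mathsf{br}(\varphi(\hat s(i)))\,s\big).$$
We claim that $\mathsf{br}\,d\,s=b(s)$ whenever $\mathsf{run}\,d$ agrees with $Y$ on all infinite extensions of $s$. Use induction on $d$.

At $\mathsf{leaf}\,n$, every $s'\supseteq s$ with $|s'|>n$ satisfies $Y(\widehat{s'})=n<|s'|$. Hence $b(s')=G\,s'$, and (W) applies.

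At $\mathsf{node}\,i\,\varphi$, let $s'\supseteq s$ with $|s'|>i$. The subtree $\varphi(s'_i)$ computes $Y$ on all extensions of $s'$. The induction hypothesis gives $\mathsf{br}(\varphi(s'_i))\,s'=b(s')$, and (W) applies again.

Thus $\mathsf{BR}=\lambda G\,H.\ \mathsf{br}\,d_t$ is the required term.

**Part 4.** The set $P^{\mathrm c}$ contains the constant families. If $u,u_0,u_1,\ldots\in P^{\mathrm c}$, then for all sufficiently large $i$,
$$u_{u(i)}(i)=u_{u(\infty)}(i)=u_{u(\infty)}(\infty).$$
So $P^{\mathrm c}$ is case-closed. By Theorem A and the implication (a)⇒(c) of Theorem B, $[\![t]\!]$ is $P^{\mathrm c}$-invariant. This says exactly that it preserves convergence. ∎
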